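# A short proof of Chung's conjecture on $k$-modal subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that every sequence of $n$ distinct real numbers has a subsequence of length at least $\sqrt{(2k+1)(n-\frac14)}-\frac k2$ that changes direction at most $k$ times. We give a one-page proof, based on a small change to patience sorting. The proof is sharp, and we determine the exact guaranteed length for all $n$ and $k$.

## 1. Introduction

All sequences are finite and have distinct real terms. The *word* of $b_1,\dots,b_\ell$ has $\ell-1$ letters: the $i$-th is $U$ if $b_i<b_{i+1}$, and $D$ otherwise. A sequence is *$k$-modal* if its word changes letter at most $k$ times. Let $\rho(n;k)$ be the largest $\ell$ such that every sequence of $n$ terms has a $k$-modal subsequence of $\ell$ terms.

### Previous results

Erdős and Szekeres [3] proved that $\rho(n;0)=\lceil\sqrt n\,\rceil$. Chung [2] proved that $\rho(n;1)=\lceil\sqrt{3n-3/4}-1/2\rceil$, and conjectured that $\rho(n;k)\sim\sqrt{(2k+1)n}$ for every fixed $k$. Xu [8] proved the conjecture in the following form.

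**Theorem 1 (Xu).** *For all integers $k\ge0$ and $n\ge1$,*
$$\rho(n;k)\ \ge\ b(n;k):=\Bigl\lceil\sqrt{(2k+1)(n-\tfrac14)}-\tfrac k2\Bigr\rceil .$$

Xu also showed that $\rho(n;k)\le b(n;k)+1$ for $n\ge10k^3$, and suggested that the $+1$ might be removable.

I know of two proofs of Chung's conjecture.

* Xu uses Dilworth's theorem to obtain two coverings by $k$-modal paths. A lexicographic exchange argument makes a map on these paths injective. The proof then counts intersections between paths built from the orbits of this map.
* Gong [4] gives a simpler proof by labels. He first shows, by induction on $k$, that some term ends long $k$-modal subsequences of both orientations. Each step identifies a forbidden configuration in the rows and columns of the label set, and then compresses the labels into a triangle by a two-stage shifting argument. He replaces lattice-point counts by areas, so his paper does not obtain the lower-order terms of Theorem 1.

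### What is new

Section 2 proves Theorem 1 at full strength, using no outside result. The new ingredient is Lemma 4, a strengthening of Seidenberg's labeling [7] that is read off from a single insertion rule. It replaces Gong's forbidden configuration and his shifting argument. It does not involve $k$, and no auxiliary theorem about $k$-modal subsequences of both orientations is needed.

Section 3, which is not needed for Theorem 1, shows that the proof loses nothing before its final estimate. This gives the following results, which to my knowledge are new for $k\ge2$. They include Xu's upper bound and settle the question about the $+1$.

**Theorem 2.** *For all integers $k\ge0$ and $n\ge1$,*
$$\rho(n;k)=\min_{q\in\{1,2,\dots\}}\left\lceil\frac{n+k\binom q2+\lfloor q^2/4\rfloor}{q}\right\rceil .$$

**Corollary 3.**

(a) *If $n\ge k^3$, then $\rho(n;k)\le b(n;k)+1$.*

(b) *If $k\le6$, then $\rho(n;k)=b(n;k)$ for all $n$. If $k\ge7$, then $\rho(n;k)>b(n;k)$ for infinitely many $n$.*

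### Borrowed ideas

Two ideas are due to Gong [4]: to look for a term that ends subsequences of both orientations, and to bound $n$ by $k$ triangles and one square. Our insertion rule modifies patience sorting (see [1, 5]). Deleting the terms at which a subsequence cannot be extended is a standard device; a similar step appears in [6]. The examples in Section 3 are increasing chains of decreasing blocks, like those in [4, 8].

## 2. Proof of Theorem 1

**Lemma 4.** *The terms of any sequence can be given distinct labels $(x,y)\in\{0,1,2,\dots\}^2$ so that a term labeled $(x,y)$ is the last term both of a subsequence with word $U^xD^y$ and of a subsequence with word $D^yU^x$.*

*Proof.* We place the terms, in order, into initially empty rows $0,1,2,\dots$, keeping the row lengths weakly decreasing. The rule for placing a term $a$ is this.

> Let $z$ be the first row that is empty or ends in a term smaller than $a$, and let $x$ be its length. Let $y\le z$ be the first row of length $x$. Append $a$ to row $y$, and label it $(x,y)$.

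The choice of $y$ keeps the row lengths weakly decreasing. A label records the column and the row of its term, both counted from $0$, so the labels are distinct. Looking at the rows just before $a$ is placed, we see two things.

**(A)** If $x>0$, some earlier *smaller* term has label $(x-1,y')$ with $y'\ge y$. Indeed, take the last term of row $z$.

**(B)** If $y>0$, some earlier *larger* term has label $(x',y-1)$ with $x'\ge x$. Indeed, take the last term of row $y-1$. This row comes before row $z$ and has more than $x$ terms.

Starting from $a$, step back $y$ times using (B). The first coordinate is still at least $x$, so we can then step back $x$ times using (A). Read forwards, the terms visited have word $U^xD^y$. Using (A) first and then (B) gives $D^yU^x$ in the same way. ∎

**Lemma 5.** *Let $m_0,\dots,m_k\ge0$ be integers. Every sequence with more than*
$$m_0^2+\binom{m_1+1}2+\dots+\binom{m_k+1}2$$
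*terms has a $k$-modal subsequence with more than $m_0+\dots+m_k$ terms.*

*Proof.* We use induction on $k$. Label the sequence by Lemma 4. If $k=0$, some label has $x\ge m_0$ or $y\ge m_0$. This gives a monotone subsequence with more than $m_0$ terms.

If $k\ge1$, delete the terms whose labels satisfy $x+y<m_k$. There are at most $\binom{m_k+1}2$ of them. By induction, what remains has a $(k-1)$-modal subsequence $P$ with more than $m_0+\dots+m_{k-1}$ terms. The first term of $P$ was not deleted, so its label satisfies $x+y\ge m_k$.

Extend $P$ backwards from this term in the original sequence. Use $U^xD^y$ if the word of $P$ begins with $D$, and $D^yU^x$ otherwise. This adds at least $m_k$ terms and at most one change of letter. ∎

*Proof of Theorem 1.* Take a sequence of $n$ terms whose longest $k$-modal subsequence has $M$ terms. Put $c_j=kj+\lceil j/2\rceil$. Since $c_0=0$ and $c_j\to\infty$, there is an integer $q\ge1$ with $c_{q-1}\le M\le c_q$, that is,
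$$k(q-1)+\lfloor q/2\rfloor\ \le\ M\ \le\ kq+\lceil q/2\rceil. \tag{1}$$
So we can write $M=m_0+\dots+m_k$ with $m_0\in\{\lfloor q/2\rfloor,\lceil q/2\rceil\}$ and $m_1,\dots,m_k\in\{q-1,q\}$. For these values,
$$m_0^2=qm_0-\lfloor q^2/4\rfloor,\qquad \binom{m_i+1}2=qm_i-\binom q2\quad(i\ge1).$$
No $k$-modal subsequence has more than $M$ terms, so Lemma 5 gives
$$n\ \le\ F(q,M):=qM-k\binom q2-\lfloor q^2/4\rfloor. \tag{2}$$
Using $\lfloor q^2/4\rfloor\ge(q^2-1)/4$ and then completing the square, we get
$$n-\frac14\ \le\ q\Bigl(M+\frac k2\Bigr)-\frac{(2k+1)q^2}4\ \le\ \frac{(M+k/2)^2}{2k+1}.$$
Since $M$ is an integer, $M\ge b(n;k)$. ∎

*Example.* For the sequence $2,5,1,3,4$, the rule of Lemma 4 produces the rows $(2,5,4)$ and $(1,3)$. The term $3$ has label $(1,1)$, and it ends both $2,5,3$ and $2,1,3$. The term $4$ has label $(2,0)$, and it ends $1,3,4$. Ordinary patience sorting always appends to row $z$, and would have put $4$ after $3$. Our rule gives up increasing rows in order to keep the row lengths sorted.

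## 3. The exact value

Fix $k$. We have $F(q,M)=\sum_{j=0}^{q-1}(M-c_j)$, and the $c_j$ are weakly increasing. Hence, for a given $M\ge1$, any $q$ satisfying (1) maximizes $F(q,M)$. Call this maximum $N(M)$.

**Lemma 6.** *For every integer $M\ge1$, some sequence of $N(M)$ terms has no $k$-modal subsequence with more than $M$ terms.*

*Proof.* Take $q$ as in (1) and put $H=2M-k(q-1)$. By (1), $H\ge\max(1,q-1)$. Consider the pairs $(u,v)\in\{1,\dots,H\}^2$ with
$$u\text{ even},\qquad v\equiv q-1\pmod 2,\qquad |u-v|\le q-1 .$$

We first count them. Let $d\in\{q-1,q-3,\dots\}$ be positive.

* If $q$ is even, each set $\{w,w+d\}\subseteq\{1,\dots,H\}$ gives exactly one pair. So $H-d$ pairs have $|u-v|=d$.
* If $q$ is odd, then $H,u,v,d$ are all even. Again $2\cdot\frac{H-d}2=H-d$ pairs have $|u-v|=d$. A further $H/2$ pairs have $u=v$.

These values of $d$ sum to $\lfloor q^2/4\rfloor$. In both cases the number of pairs is therefore
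$$qH/2-\lfloor q^2/4\rfloor=F(q,M)=N(M).$$

List the pairs in lexicographic order, and replace $(u,v)$ by the number $u-v/H$. These numbers are distinct. In any subsequence, a $U$-step raises $u$ by at least $2$, and a $D$-step raises $v$ by at least $2$.

Along a $k$-modal subsequence with $\ell$ terms, follow the coordinate $u$ during $U$-steps and the coordinate $v$ during $D$-steps. The quantity followed stays in $[1,H]$. It rises by at least $2$ at each step, and falls by at most $q-1$ at each change of letter. Hence
$$2(\ell-1)-k(q-1)\le H-1 .$$
This says that $2\ell\le2M+1$, so $\ell\le M$. ∎

*Proof of Theorem 2.* Applying (2) to an extremal sequence gives $n\le N(\rho(n;k))$. Conversely, if $n\le N(M)$, the first $n$ terms of the sequence in Lemma 6 show that $\rho(n;k)\le M$. So $\rho(n;k)$ is the least $M$ such that $n\le F(q,M)$ for some $q\ge1$. This is the stated formula. ∎

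*Proof of Corollary 3.* Let $M\ge1$ and take $q$ as in (1). Let $\varepsilon\in\{0,1\}$ be the parity of $q$, and put $e=2M+k-(2k+1)q$. By (1) we have $|e|\le k+\varepsilon$, so $e^2\le k^2+(2k+1)\varepsilon$. Expanding $F(q,M)$ gives
$$4(2k+1)N(M)=(2M+k)^2-e^2+(2k+1)\varepsilon .$$
Therefore
$$N(M)\ \ge\ \frac{M(M+k)}{2k+1}. \tag{3}$$

(a) Put $B=\sqrt{(2k+1)(n-1/4)}$. By (3),
$$\rho(n;k)\le\Bigl\lceil\sqrt{(2k+1)n+k^2/4}-\tfrac k2\Bigr\rceil=\Bigl\lceil\sqrt{B^2+(k+1)^2/4}-\tfrac k2\Bigr\rceil .$$
If $n\ge k^3$, then $B\ge k^2$, and so $(k+1)^2/4\le2B+1$. The last square root is then at most $B+1$.

(b) Put $\delta=(k+1)^2/(8k+4)$. For every integer $M\ge0$,
$$b(n;k)\le M\iff n\le\frac{M(M+k)}{2k+1}+\delta. \tag{4}$$

If $k\le6$, then $\delta<1$. Taking $M=0$ in (4) shows that $b(n;k)\ge1$. Taking $M=b(n;k)$ in (3) and (4) gives $n<N(M)+1$. Thus $n\le N(M)$, so $\rho(n;k)\le b(n;k)$, and Theorem 1 gives equality.

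If $k\ge7$, then $\delta>1$. For any integer $t\ge1$, let $M=(2k+1)t$. Then $q=2t$ satisfies (1), and
$$N(M)=(2k+1)t^2+kt=\frac{M(M+k)}{2k+1}.$$
For $n=N(M)+1$, we have $b(n;k)\le M$ by (4), whereas $\rho(n;k)>M$ by Theorem 2. ∎

## References

[1] D. Aldous and P. Diaconis, Longest increasing subsequences: from patience sorting to the Baik–Deift–Johansson theorem, *Bull. Amer. Math. Soc.* 36 (1999), 413–432.

[2] F. R. K. Chung, On unimodal subsequences, *J. Combin. Theory Ser. A* 29 (1980), 267–279.

[3] P. Erdős and G. Szekeres, A combinatorial problem in geometry, *Compositio Math.* 2 (1935), 463–470.

[4] C. Gong, Three generalizations of Erdős Szekeres: $k$-modal subsequences, arXiv:2508.20360 (2025).

[5] J. M. Hammersley, A few seedlings of research, *Proc. Sixth Berkeley Symp. Math. Statist. Probab.*, Vol. 1 (1972), 345–394.

[6] S. Kim and F. Manea, Exact guarantees and faster algorithms for $k$-rollercoasters, arXiv:2611.26297 (2026).

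[7] A. Seidenberg, A simple proof of a theorem of Erdős and Szekeres, *J. London Math. Soc.* 34 (1959), 352.

[8] Z. Xu, On $k$-modal subsequences, arXiv:2403.13686 (2024).
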